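\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\Inc}{\mathrm{Inc}}
\allowdisplaybreaks

\title{\bf ENDING STATISTICAL DISCRIMINATION\\ WITHOUT KNOWING THE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent I study self-fulfilling statistical discrimination by an algorithm when skills are durable and individuals look ahead. I analyze an intervention, \emph{fading presumption}, that adds one bonus to every score and lets new scores replace old ones only slowly. It uses no group labels and no transfers. If the bonus is large and fades slowly enough, the equilibrium is unique, and every group the algorithm can recognize converges to its own best steady state. No group ever faces a tougher standard than in that steady state, and the total mass of overridden decisions is finite. Groups may differ in costs, features and histories, and the regulator need not know that they exist.
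\end{abstract}

\section{Introduction}

An employer or a lender who cannot see an applicant's quality has to predict it, and the prediction is now often a score computed by a machine. The score reflects how people with similar files have turned out. If few of them were qualified, the applicant needs unusually strong evidence to be accepted. Becoming qualified then rarely pays, and the next model confirms the last one. Two groups with the same abilities can thus settle into different, Pareto-ranked equilibria with one decision maker (DM). \citet{CL93a} asked whether a regulator can break this cycle without constraining the DM forever. They showed that a quota may fail to do so.

\citet{Zhu} observes that a machine's beliefs can be audited, so a regulation can depend on them. He studies common identity, which holds two groups to one scoring function and one cutoff. He proves that under this intervention ex-ante identical groups play the same equilibrium, and that the constraint does not bind there.

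Three problems remain. First, the shared equilibrium may be the bad one. Zhu explains why his static interventions cannot identify the best equilibrium. He shows that best-response dynamics lead to the favored group's equilibrium if it is locally stable and that group is large enough, and he leaves a general dynamic theory open. Second, he shows that common identity can be unfair and inefficient when groups have different costs. Third, the regulator has to name the groups. An algorithm with hundreds of inputs can trap people who share a combination of school, surname and street that no statute mentions. Proposition \ref{static} shows that no static intervention with Zhu's guarantee protects them.

This paper addresses all three problems with one intervention, \textbf{fading presumption}. Let $f_t(x)$ be the score that the model trained at date $t$ gives to a file $x$, and let $s$ be the threshold the DM already uses. The regulator maintains a second score,
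\[
F_0=f_{-1}+b,\qquad F_{t+1}=(1-\kappa)F_t+\kappa f_t,
\]
and the DM must accept $x$ exactly when $F_t(x)\ge s$. The bonus $b$ and the speed $\kappa$ are the same for everyone. The rule never refers to a group.

I study it in an overlapping generations version of Zhu's model, with any finite number of heterogeneous groups that the algorithm can recognize. Theorem \ref{main} is the main result. For $b=2$ and all $\kappa$ below an explicit bound, there is a unique equilibrium after any history. Every group converges to its own best steady state, and every file accepted in that steady state is accepted at every date. The mass of decisions that the DM would like to reverse, summed over all time, is finite. The best steady state need not be stable. A smaller bonus lifts the groups that are close enough to a better steady state, and it pushes no group below the steady state it starts in.

There are two reasons to expect such a rule to fail. A large bonus at first destroys the incentive to invest, so the algorithm can become more pessimistic than before. This is the patronization that defeats quotas. Also, individuals who expect the standard to tighten may stop investing, which makes it tighten. Slow averaging handles both. The standard a group faces moves little within a lifetime, so the group behaves almost as if the current standard were permanent. The standard then tightens only while the DM would find it too lenient as a permanent standard. It therefore stops at the most lenient steady state, which is the best one. The main step of the proof shows that the error in this reasoning shrinks in proportion to the force moving the standard, so the standard cannot overshoot. The algorithm carries out this search separately for every group it can recognize.

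Three further theorems complete the analysis. Theorem \ref{mixed} treats groups that even the algorithm sees only through noisy proxies. Theorem \ref{rail} gives conditions under which the rule can give way to a guardrail that stops binding in finite time. In general some such backstop must remain (Proposition \ref{repeal}). Theorem \ref{free} removes the need to choose $\kappa$, at the price of convergence only on average. That price cannot be avoided (Proposition \ref{nouniversal}).

The static model goes back to \citet{Arrow} and \citet{CL93a}. The dynamic model follows \citet{KL}, who show that a group can be trapped whatever its members expect; see also \citet{Levin}. \citet{CL93b} propose raising a quota gradually to avoid patronization. Other remedies include subsidies, surveyed by \citet{FM}, parity in an entry-level market \citep{HC}, and group-specific classifiers \citep{Liu}. \citet{SRS} and \citet{PP} use behavioral responses to revisit conflicts between fairness criteria. This work concerns named groups. Protecting unnamed groups is the aim of \citet{KNRW}, \citet{HKRR} and \citet{Hashimoto}, whose criteria concern error rates, calibration and risk. A self-fulfilling trap is compatible with perfect calibration.

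A steady state is a performatively stable point in the sense of \citet{Perdomo}. Retraining converges to a unique such point when feedback is weak, also with a persistent population \citep{BHK} or with averaging over past datasets \citep{Khorsandi}. \citet{FP} obtain a stable mixture of models under arbitrary feedback. These results do not select the best of several stable points, and their populations do not look ahead.

Several ingredients have precedents. Selecting an equilibrium by moving a parameter and then restoring it is the hysteresis mechanism of \citet{Wolpert} and \citet{YPB}, who study adaptive players in a known game. Without lags or foresight, the proof of Theorem \ref{main} is essentially the argument of \citet{Hillam} that a damped Lipschitz iteration on an interval converges monotonically. The tracking estimate is in the spirit of the theory of equations with small delays \citep{Driver}. Theorem \ref{mixed} uses the monotone methods of \citet{Tarski} and \citet{MR}.

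\section{Model}

Time is $t=0,1,2,\dots$. At each date a unit mass of individuals is divided into finitely many groups $g$, with shares $\lambda_g$. At birth, a member of group $g$ draws a cost from a CDF $H_g$. They either pay it and are qualified ($q$) for life, or remain unqualified ($u$). At each date they present a new \emph{file} $x$, drawn from the density $p_{g,q}$ or $p_{g,u}$. The file is everything the algorithm sees.

The DM chooses a set $S_t$ of files to accept. Acceptance is worth $1$ to the individual. It is worth $v_q>0$ to the DM if the individual is qualified and $-v_u<0$ otherwise. Rejection is worth $0$ to both. Given a score $f_t(x)$, the DM therefore wants to accept when $f_t(x)\ge s:=v_u/(v_q+v_u)$.

The date-$t$ incentive in group $g$ is $I_{g,t}:=\Inc_g(S_t)$, where $\Inc_g(S):=\int_S(p_{g,q}-p_{g,u})$. Let $h_{g,t}$ be the qualified fraction of the cohort born at $t$, and $\pi_{g,t}$ that of the whole group. Dropping the index $g$, for $t\ge0$,
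\begin{equation}\label{law}
c_t=\sum_{i\in\mathbb Z}\beta_iI_{t+i},\qquad h_t=H(c_t),\qquad \pi_t=\sum_{j\ge0}\omega_jh_{t-j}.
\end{equation}
Here $\omega$ and $\beta$ are probability weights, which may differ across groups. The weight $\omega_j$ is the share of the group that has age $j$. For $i\ge0$, $\beta_i$ is the weight a newborn puts on the correctly foreseen payoff at age $i$. Weights on $i<0$ allow extrapolation from the past. The \emph{history} consists of arbitrary given values $h_t,I_t\in[0,1]$ for $t<0$. It determines $\pi_{-1}$ by the last formula in \eqref{law}.

The case $\omega_0=\beta_0=1$ is Zhu's model played by successive cohorts. The case $\omega_0=\beta_{-1}=1$ is his best-response dynamics. Call the weights \emph{geometric} if $\omega_j=(1-\sigma)\sigma^j$ and $\beta_j=(1-\delta)\delta^j$ for $j\ge0$, with $\sigma,\delta\in[0,1)$. This gives discrete-time dynamics like those of \citet{KL}.

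Except in Section \ref{sec:mixed}, groups are \emph{legible}: the file determines the group. The file may contain a group label, as in Zhu's model. Or a group may simply be the people who share some fixed traits recorded in the file. The regulator does not know which traits these are. The \emph{evidence} in a group $g$ file is
\[
e:=\frac{p_{g,q}(x)}{p_{g,q}(x)+p_{g,u}(x)},
\]
and its score at date $t\ge-1$ is $f_t(x)=\phi_g(e,\pi_{g,t})\in[0,1]$. Scores are \emph{rational} if
\[
\phi_g(e,\pi)=\frac{\pi e}{\pi e+(1-\pi)(1-e)}.
\]
Other functions $\phi_g$ describe biased scores. Let $\Pi_g$ be a closed interval containing $H_g([-1,1])$ and the inherited rates $h_{g,t}$.

\begin{assumption}\label{reg}
There are $M\ge1$ and $\rho\in(0,1)$ such that, in every group:
\begin{enumerate}
\item[(i)] $H$ is $M$-Lipschitz, $\sum_j\omega_j\rho^{-j}\le2$, and $\sum_i\beta_i\rho^{-|i|}\le2$.
\item[(ii)] Conditional on either quality, the evidence has a density bounded by $M$.
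\item[(iii)] On $[0,1]\times\Pi$, the difference quotients of $\phi$ in $e$ lie in $[1/M,M]$, and those in $\pi$ lie in $[0,M]$.
\end{enumerate}
\end{assumption}

These are quantitative versions of Zhu's continuity assumptions. Since $M$ can be large, they do not make feedback weak or limit the number of steady states. A suitable $\rho$ exists whenever the weights have exponential tails. For geometric weights with $\delta\le\sigma$, one can take $\rho=(1+\sigma)/2$. Rational scores satisfy (iii) for large $M$ if $\Pi\subset(0,1)$.

Subject to these bounds, the model contains all of Zhu's extensions, in any combination. His separable features and feature bias change only the densities, and his sample bias leaves scores rational. Group-specific costs are already allowed. His label bias replaces a rational score $f$ with $fr_q(e)+(1-f)r_u(e)$, where $r_q\ge r_u$ are increasing. This satisfies (iii) if the slopes of $r_q$ and $r_u$ are bounded above and away from zero.

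It is convenient to extend $\phi(\cdot,\pi)$ to all of $\mathbb R$ with slope $1$ outside $[0,1]$. Then (iii) continues to hold and $|\phi(e,\pi)-e|\le1$. The \emph{cutoff} $a\in\mathbb R$ accepts the files with $e\ge a$. Let $C(a)$ be the incentive it provides. By (ii), $C$ is $M$-Lipschitz. It vanishes outside $(0,1)$, is nondecreasing up to $\frac12$, and is nonincreasing afterwards.

The DM's preferred cutoff $A(\pi)$ solves $\phi(A(\pi),\pi)=s$. It is continuous and nonincreasing in $\pi$. Define the \emph{long-run shortfall}
\[
D(a):=s-\phi\big(a,H(C(a))\big).
\]
If $a$ were used forever, the marginal applicant's score would fall short of the threshold by $D(a)$.

\begin{definition}
A steady state of a group is a cutoff $a$ with $D(a)=0$. The best steady state $a^*$ is the smallest one. Write $c^*:=C(a^*)$ and $\pi^*:=H(c^*)$.
\end{definition}

Steady states are the unconstrained equilibria of the static model. The function $D$ is continuous, positive below $s-1$, and negative above $s+1$. So $a^*$ exists, and $D>0$ to its left.

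Every individual prefers $a^*$ to any other steady state $a$, since it accepts more files. It also has the highest qualified fraction, because $\phi(a^*,\pi^*)=s>\phi(a^*,H(C(a)))$. With rational scores the DM's maximal payoff is nondecreasing in $\pi$, so $a^*$ is Pareto-dominant.

\section{Interventions}

\begin{definition}
An intervention specifies the acceptance sets allowed at each date, as a function of the threshold $s$ and of the scores, file distributions and decisions observed so far. An equilibrium is a path satisfying \eqref{law} on which every $S_t$ maximizes the DM's current payoff, computed from $f_t$, among the allowed sets. A decision is overridden if it differs from the one given by comparing $f_t(x)$ with $s$.
\end{definition}

The regulator commits to the intervention at date $0$. The DM stands for many small firms and so ignores the effect of decisions on investment. Unlike Zhu, I let the regulator use $s$, since it is part of the system that was running before the intervention.

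The more important difference is memory. An intervention in Zhu's sense maps the current feature densities and beliefs of two declared groups, $(\mu_A,\mu_B,f_A,f_B)$, to a set of allowed pairs of policies. Call it \emph{neutral} if, in every parameterization of his model, both groups playing the same unconstrained equilibrium remains an equilibrium. Common identity is neutral, by his Theorem 1. So are group-blinding, statistical parity and equality of opportunity.

\begin{proposition}\label{static}
Take any parameterization of Zhu's static model with two unconstrained equilibria. Add to the file a payoff-irrelevant trait $w$, uniform on $[0,1]$, that individuals know before investing. Under every neutral intervention, there is an equilibrium in which those with $w\le\frac12$ play the better of the two and the rest play the worse.
\end{proposition}

\begin{proof}
Under this play both declared groups have the same file density $\mu$ and the same rational score $f$. The DM's unconstrained optimum is $S=\{f\ge s\}$ for both. It suffices to show that $(S,S)$ is allowed.

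Let $\bar\pi:=\int f\mu$. Consider the parameterization with no hidden trait, the same $(v_q,v_u)$, densities $\tilde p_q:=f\mu/\bar\pi$ and $\tilde p_u:=(1-f)\mu/(1-\bar\pi)$, and a cost CDF satisfying $\tilde H(\int_S(\tilde p_q-\tilde p_u))=\bar\pi$. There, $(\mu,f,S)$ comes from an unconstrained equilibrium. By neutrality, $(S,S)$ is allowed at $(\mu,\mu,f,f)$.
\end{proof}

\subsection{Fading Presumption}

\begin{definition}
Fix a bonus $b\in(0,2]$ and a speed $\kappa\in(0,1)$. Let $F_0:=f_{-1}+b$ and $F_{t+1}:=(1-\kappa)F_t+\kappa f_t$. Fading presumption requires $S_t=\{x:F_t(x)\ge s\}$.
\end{definition}

Throughout this subsection, assume
\begin{equation}\label{speed}
\kappa\le\frac{b(1-\rho)}{40M^5}.
\end{equation}
Put $\Lambda:=5M^3$ and $\theta:=\kappa M\Lambda/(1-\rho)$. Then $D$ is $\Lambda$-Lipschitz, and
\[
\theta\le\frac b{8M}\le\frac14 .
\]

Legible groups do not interact under this rule, so fix one. On its files, $F_t$ is a function of $e$, which we extend to $\mathbb R$ along with $\phi$. Averaging preserves the slope bounds $[1/M,M]$ and the bounds $-1\le F_t(e)-e\le3$. The group therefore faces the cutoff
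\[
a_t:=F_t^{-1}(s)\in[s-3,s+1].
\]
Let $\Delta_t:=s-\phi(a_t,\pi_t)$ be the \emph{current shortfall} of the marginal applicant. Since $F_{t+1}(a_t)=s-\kappa\Delta_t$ and $F_{t+1}(a_{t+1})=s$,
\begin{equation}\label{step}
a_{t+1}-a_t=\kappa m_t\Delta_t\quad\text{for some }m_t\in[1/M,M].
\end{equation}
This is not a recursion, because $\pi_t$ depends on future cutoffs. We first bound that dependence.

\begin{lemma}\label{influence}
Let $\pi$ and $\pi'$ be generated by incentive paths $I$ and $I'$ after the same history.
\begin{enumerate}
\item[(a)] $\pi_t-\pi'_t\le4M\sup_{n\ge0}\rho^{|t-n|}(I_n-I'_n)^+$.
\item[(b)] If $I_n=c\in[0,1]$ for all $n\ge0$, then $|\pi_t-H(c)|\le4M\rho^t$.
\item[(c)] $H(\liminf I_t)\le\liminf\pi_t\le\limsup\pi_t\le H(\limsup I_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assumption \ref{reg}(i) gives $\sum_{j,i}\omega_j\beta_i\rho^{-j-|i|}\le4$. For (a), equation \eqref{law} gives
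\[
\pi_t-\pi_t'\le M\sum_{j,i}\omega_j\beta_i(I_{t-j+i}-I'_{t-j+i})^+,
\]
and each positive part is at most $\rho^{-j-|i|}$ times the supremum. For (b), only terms with $j+|i|>t$ involve the history. So $|\pi_t-H(c)|\le M\sum_{j+|i|>t}\omega_j\beta_i\le4M\rho^t$. For (c), apply Fatou's lemma to the two sums in \eqref{law}.
\end{proof}

Let $K:=[s-3,s+1]^{\mathbb N}$, with the complete metric $\|a-a'\|:=\sup_t\rho^t|a_t-a_t'|$. A conjectured path $a\in K$ determines incentives, qualified fractions and scores. These determine the path $\Phi(a)\in K$ of cutoffs that the rule prescribes. Equilibria are the fixed points of $\Phi$.

By Lemma \ref{influence}(a), the date-$n$ scores generated by $a$ and $a'$ differ by at most $4M^3\rho^{-n}\|a-a'\|$. Since $F_t$ has slope at least $1/M$,
\begin{equation}\label{contract}
|\Phi(a)_t-\Phi(a')_t|\le M\kappa\sum_{n<t}4M^3\rho^{-n}\|a-a'\|\le\theta\rho^{-t}\|a-a'\|.
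\end{equation}
So $\Phi$ is a contraction. Let $a$ be its fixed point, and suppose $a'\in K$ satisfies $a'_t=\Phi(a')_t$ only for $t\le T$. Then $\|a-a'\|\le\max\{\theta\|a-a'\|,4\rho^T\}$, so $\|a-a'\|\le4\rho^T$. Substituting this into \eqref{contract} gives the following.

\begin{lemma}\label{unique}
There is a unique equilibrium path $a$. If $a'\in K$ obeys the rule through date $T$, then $|a_t'-a_t|\le4\theta$ for all $t\le T$, whatever is expected to happen afterwards.
\end{lemma}

We would like to replace $\Delta_t$ in \eqref{step} with $D(a_t)$. A small absolute error is not good enough, because $D$ vanishes at $a^*$ and the error could carry the cutoff across. The next lemma gives a relative error.

\begin{lemma}\label{track}
In equilibrium, $|\Delta_t-D(a_t)|\le\frac13|D(a_t)|+\frac43\Lambda\rho^t$ for all $t$.
\end{lemma}

\begin{proof}
Fix $t$, and define the finite quantities
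\[
W:=\sup_{n\ge0}\rho^{|t-n|}|\Delta_n|,\qquad V:=\sup_{j\ge0}\rho^{|t-j|}|a_j-a_t|.
\]
Summing \eqref{step} over the dates between $t$ and $j$ gives $|a_j-a_t|\le\kappa MW\rho^{-|t-j|}/(1-\rho)$. Hence $\Lambda V\le\theta W$.

Now compare the equilibrium with the path that uses the cutoff $a_t$ at every date. By Lemma \ref{influence}(a) and (b), for every $n$,
\begin{align*}
|\Delta_n-D(a_t)|&\le M|a_n-a_t|+M|\pi_n-H(C(a_t))|\\
&\le M|a_n-a_t|+4M^3\sup_j\rho^{|n-j|}|a_j-a_t|+4M^2\rho^n .
\end{align*}
Multiply by $\rho^{|t-n|}$, and use $|t-n|+|n-j|\ge|t-j|$ and $|t-n|+n\ge t$. This gives
\begin{equation}\label{key}
\rho^{|t-n|}|\Delta_n-D(a_t)|\le\Lambda V+\Lambda\rho^t\le\tfrac14W+\Lambda\rho^t .
\end{equation}
Taking the supremum over $n$ yields $W\le|D(a_t)|+\frac14W+\Lambda\rho^t$, so $W\le\frac43(|D(a_t)|+\Lambda\rho^t)$. Substitute this into \eqref{key} with $n=t$.
\end{proof}

Lemma \ref{track} and \eqref{step} bound the speed of the cutoff:
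\begin{equation}\label{limit}
|a_{t+1}-a_t|\le\tfrac43\theta(1-\rho)\left(\frac{|D(a_t)|}\Lambda+\rho^t\right).
\end{equation}
Let $\psi$ be any $1$-Lipschitz function with $|D|\le\Lambda|\psi|$, and suppose $|\psi(a_t)|\ge2\theta\rho^t$. The right side of \eqref{limit} is then at most $(1-\rho)(\frac13+\frac23)|\psi(a_t)|$. So $\psi(a_{t+1})$ has the same sign as $\psi(a_t)$ and at least $\rho$ times its size. Induction gives the next lemma.

\begin{lemma}\label{cross}
Let $\psi$ be $1$-Lipschitz with $|D|\le\Lambda|\psi|$, and let $r\ge2\theta$. If $|\psi(a_n)|\ge r\rho^n$, then for all $t\ge n$, $\psi(a_t)$ has the sign of $\psi(a_n)$ and $|\psi(a_t)|\ge r\rho^t$.
\end{lemma}

\begin{definition}
A steady state $\bar a$ is within reach if the inherited score of its marginal applicant satisfies $\phi(\bar a,\pi_{-1})\ge s-b/2$.
\end{definition}

A change in $\pi$ moves a score by at most $1$. So when $b=2$, every steady state is within reach.

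We apply Lemma \ref{cross} twice. First, let $\bar a$ be within reach. Then $F_0(\bar a)\ge s+b/2$, so $\bar a-a_0\ge b/(2M)\ge2\theta$. Since $D(\bar a)=0$, the lemma applies to $\psi(a)=\bar a-a$, with $r=2\theta$ and $n=0$. Hence $a_t<\bar a$ at every date.

Second, take $\psi=D/\Lambda$ and $r=4$. Let $n\le\infty$ be the first date at which $|D(a_n)|\ge4\Lambda\rho^n$. Before $n$, \eqref{limit} bounds the step at date $t$ by $\frac53(1-\rho)\rho^t$, and these bounds sum to at most $\frac53$. From $n$ on, $D(a_t)$ keeps its sign and $|D(a_t)|\ge4\Lambda\rho^t$. Lemma \ref{track} then gives $|\Delta_t-D(a_t)|\le\frac23|D(a_t)|$, so $\Delta_t$ keeps that sign too. By \eqref{step}, the cutoff is monotone from $n$ on, in an interval of length $4$. Thus $\sum_t|a_{t+1}-a_t|\le6$. Using \eqref{step} and Lemma \ref{track} once more,
\begin{equation}\label{sums}
\sum_t|\Delta_t|\le\frac{6M}\kappa,\qquad
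\sum_t|D(a_t)|\le\frac32\sum_t|\Delta_t|+\frac{2\Lambda}{1-\rho}\le\frac{10M}\kappa .
\end{equation}

So $a_t$ converges, and its limit $a_\infty$ is a steady state. By Lemma \ref{influence}(c), $\pi_t\to H(C(a_\infty))$. If $a^*$ is within reach, then $a_\infty\le a^*$, and hence $a_\infty=a^*$.

Finally, a decision is overridden only if the evidence lies between $a_t$ and $A(\pi_t)$. That interval has length at most $M|\Delta_t|$, so it contains at most a fraction $M^2|\Delta_t|$ of the group. Summing over dates and averaging over groups completes the proof of the main result.

\begin{theorem}\label{main}
Suppose Assumption \ref{reg} and \eqref{speed} hold. After any history, fading presumption has a unique equilibrium. In it:
\begin{enumerate}
\item[(i)] Every group's cutoff and qualified fraction converge to those of a steady state.
\item[(ii)] At every date, every group's cutoff is below each of its steady states that is within reach.
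\item[(iii)] The mass of overridden decisions, summed over all dates, is at most $6M^3/\kappa$.
\item[(iv)] If $b=2$, every group converges to its best steady state, and every file accepted in that steady state is accepted at every date.
\end{enumerate}
\end{theorem}

None of the bounds depends on the number of groups or on their sizes. By (iv), a group's long-run outcome depends only on its costs, evidence and scoring function, and not on its history. Groups that agree in these three respects converge to the same outcome. If two groups differ only in that $H_A\ge H_B$, then $D_A\le D_B$, so $a_A^*\le a_B^*$. The group with lower costs cannot end up facing the tougher standard.

Part (ii) matters when the bonus is modest. If a group starts in a steady state, that steady state is within reach for every $b$. So the group never faces a tougher cutoff than it did before. Common identity has no such guarantee. By Theorem 2 of \citet{Zhu}, it draws both groups to a locally stable bad equilibrium when the group playing it is large enough.

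\begin{remark}
Suppose there are finitely many qualities, and $e\in[0,1]$ is an index through which the score depends on the file. Let $\pi$ be the vector of quality shares, and let $C(a)$ be the vector of acceptance probabilities by quality. Let $H$ be an $M$-Lipschitz map from the latter to a cohort's choices, and let $\phi$ be $M$-Lipschitz in $\pi$, using maximum norms. Keep the rest of Assumption \ref{reg}. Then Theorem \ref{main} still holds, with $a^*$ the steady state that all individuals prefer.
\end{remark}

Indeed, parts (a) and (b) of Lemma \ref{influence} hold with norms in place of differences and positive parts. Dominated convergence replaces part (c). The proof used no other property of $H$, or of the way $\phi$ depends on $\pi$.

Theorem \ref{main} raises three questions. What if the algorithm cannot recognize the groups either? Can the intervention end? And what if the regulator has no bounds $M$ and $\rho$? We take them in turn.

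\subsection{Groups the Algorithm Cannot Recognize}\label{sec:mixed}

Now let the densities $p_{g,q}$ and $p_{g,u}$ overlap across groups, so that a file is only a noisy signal of the group. This is the position of a group-blind DM with access to proxies. Proposition 2 of \citet{Zhu} shows that discrimination can survive there. Given the vector $\pi=(\pi_g)$, the rational score is
\[
f(x;\pi):=\frac{\sum_g\lambda_g\pi_gp_{g,q}(x)}{\sum_g\lambda_g[\pi_gp_{g,q}(x)+(1-\pi_g)p_{g,u}(x)]}.
\]
It is nondecreasing in each $\pi_g$. Let $S(\pi):=\{x:f(x;\pi)\ge s\}$. A steady state is now a vector with $\pi_g=H_g(\Inc_g(S(\pi)))$ for all $g$.

When groups share a classifier, equilibria may favor one group at another's expense \citep{Liu}. The next assumption ensures that there is a best one.

\begin{assumption}\label{news}
There is a set $X^+$ of files such that, for every $g$, $p_{g,q}\ge p_{g,u}$ on $X^+$ and $p_{g,q}\le p_{g,u}$ off $X^+$. Moreover, $H_g(\Inc_g(X^+))<s$ for every $g$.
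\end{assumption}

The first part says that groups agree on which files are good news, though not on how good. The second says that the DM is selective: no group can become so qualified that it would be accepted without evidence.

Define $\Psi_g(\pi):=H_g(\Inc_g(S(\pi)\cap X^+))$, a monotone self-map of $\prod_g\Pi_g$. No set gives a higher incentive than $X^+$. So at any steady state, and at any fixed point of $\Psi$, we have $\max_g\pi_g<s$. Off $X^+$ we have $f(x;\pi)\le\max_g\pi_g$, and therefore $S(\pi)\subset X^+$. Thus the steady states are exactly the fixed points of $\Psi$.

By the theorem of \citet{Tarski}, a monotone self-map $\Psi$ of a complete lattice has a greatest fixed point $\pi^*$, and $\pi\le\Psi(\pi)$ implies $\pi\le\pi^*$. Among steady states, $\pi^*$ has the largest acceptance set and the most qualified groups, so it is Pareto-dominant. Write $f^*:=f(\cdot\,;\pi^*)$.

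Keep Assumption \ref{reg}(i), which is all that Lemma \ref{influence} used. In place of (ii), assume that $|f^*(x)-s|\le z$ has probability at most $Mz$, for all $z\ge0$, conditional on any group and quality. In place of (iii), assume that $f(x;\cdot)$ is $M$-Lipschitz in the maximum norm. The latter holds for large $M$ if every $\Pi_g\subset(0,1)$.

\begin{theorem}\label{mixed}
Under these assumptions, let $b=2$, let $\kappa$ satisfy \eqref{speed}, and require $S_t=\{x\in X^+:F_t(x)\ge s\}$. After any history an equilibrium exists. In every equilibrium, $S_t\supset S(\pi^*)$ at every date, $\pi_t\to\pi^*$, and the mass of decisions overridden at date $t$ tends to zero.
\end{theorem}

\begin{proof}
See the appendix.
\end{proof}

The regulator needs to know $X^+$, but can sometimes learn it without labels. Suppose the weights vanish at leads and lags beyond $N$, and the economy starts in a steady state with $\pi_g>H_g(0)$ for all $g$. Accept everyone at dates $0,\dots,3N$. Then $\pi_{g,2N}=H_g(0)$, so the density of files at date $-1$ minus that at date $2N$ equals
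\[
\sum_g\lambda_g\big(\pi_g-H_g(0)\big)(p_{g,q}-p_{g,u}).
\]
The set where this is positive is a valid choice of $X^+$. It consists of the files that become rarer when incentives are switched off.

\subsection{Ending the Intervention}

Return to legible groups. Under fading presumption, overrides become rare but need not stop. We can make them stop by handing discretion back to the DM.

\begin{definition}
Fading presumption with a guardrail $(T,\e)$ follows fading presumption, with $b=2$, through date $T$. Afterwards the DM must accept $x$ if $F_T(x)\ge s+\e$, must reject $x$ if $F_T(x)<s-\e$, and is otherwise free.
\end{definition}

\begin{theorem}\label{rail}
Suppose Assumption \ref{reg} holds, and each group satisfies one of the following:
\begin{enumerate}
\item[(a)] $a^*>\frac12$, and $D<0$ immediately to the right of $a^*$;
\item[(b)] $a^*<\frac12$, and the weights are geometric.
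\end{enumerate}
Choose $\e$ small enough, then $\kappa$ small enough, then $T$ large enough. Then an equilibrium exists. In every equilibrium, all groups converge to their best steady states, and after some finite date no decision is overridden.
\end{theorem}

\begin{proof}
See the appendix.
\end{proof}

With geometric weights, the only cases left out are $a^*=\frac12$ and a best steady state at which $D$ does not strictly change sign. If individuals only look backward, the past determines the future. The guardrail can then be repealed once it has stopped binding, with no effect on the path. When they look ahead, there may be no safe time to repeal it.

To see this, and for use below, define the \emph{linear economy}. It has one group, rational scores, $s=\frac12$, and geometric weights with $\delta>0$. The file is a number $e\in[0,1]$, with densities $p_q=2e$ and $p_u=2(1-e)$. Then $A(\pi)=1-\pi$ and $C(a)=2a(1-a)$ on $[0,1]$, so the largest possible incentive is $\frac12$. If $H(\frac12)=\frac34$, then $D(\frac12)<0$, and so $a^*<\frac12<\pi^*$.

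Suppose the DM is unconstrained, and every cohort from some date on has $h_t=\frac14$. Then $\pi_{t+j}=\frac14+\sigma^j(\pi_t-\frac14)$, and
\[
c_t=(1-\delta)\sum_{j\ge0}\delta^j\,2\pi_{t+j}(1-\pi_{t+j}).
\]
This is a continuous function of $\pi_t\in[0,1]$. It is always below $\frac12$, because $\pi_{t+j}\to\frac14$ and $\delta>0$. Let $\hat c<\frac12$ be its maximum. Choose a Lipschitz $H$ equal to $\frac14$ on $[-1,\hat c]$ and to $\frac34$ on $[\frac12,1]$. Then $H(c_t)=\frac14$, so the pessimism confirms itself. This proves the following.

\begin{proposition}\label{repeal}
There is an economy covered by Theorem \ref{rail} in which, after every history, the unconstrained game has an equilibrium converging to a Pareto-inferior steady state. In this economy, every intervention that is eventually repealed leaves such a continuation equilibrium in place.
\end{proposition}

\subsection{Choosing the Speed}

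Condition \eqref{speed} requires bounds on $M$ and $\rho$. No intervention can match Theorem \ref{main} without some knowledge of this kind.

\begin{proposition}\label{nouniversal}
No intervention has the following property: in every economy that satisfies Assumption \ref{reg} for some $M$ and $\rho$, an equilibrium exists and every equilibrium has $\pi_t\to\pi^*$.
\end{proposition}

\begin{proof}
Take the linear economy with $H(c)=\frac14+\frac c8$ on $[-1,1]$. Here $\pi^*<\frac12$ and $c^*<\frac12$. Suppose the intervention has an equilibrium with $\pi_t\to\pi^*$. Then $h_t=(\pi_t-\sigma\pi_{t-1})/(1-\sigma)\to\pi^*$, so $c_t\to c^*$. No $c_t$ equals $\frac12$, since that would force $I_n=c_n=\frac12$ for all $n\ge t$. Hence $\bar c:=\sup_tc_t<\frac12$.

Change $H$ above $\bar c$, keeping it Lipschitz, so that $H=\frac34$ on $[\frac12,1]$. The same path is still an equilibrium. But the best steady state now has a qualified fraction above $\frac12$.
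\end{proof}

The obstacle is that a passing program never gives forward-looking individuals the largest incentive that a permanent one could. A regulator who knows nothing has to keep testing, though the tests can become rare.

\begin{definition}
Repeated presumption proceeds in rounds $k=2,3,\dots$. Round $k$ lasts $k^2$ dates. It runs fading presumption afresh from the latest score, with $b=2$ and $\kappa=1/k$.
\end{definition}

\begin{theorem}\label{free}
In every economy that satisfies Assumption \ref{reg} for some $M$ and $\rho$, repeated presumption has an equilibrium. In every equilibrium and for every group,
\[
\frac1T\sum_{t<T}\big(|a_t-a^*|+|\pi_t-\pi^*|\big)\longrightarrow0 .
\]
The average mass of overridden decisions per date also tends to zero.
\end{theorem}

\begin{proof}
See the appendix.
\end{proof}

\section{Some Concluding Remarks}

\subsection{Fading Presumption and Group Fairness}

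Most fairness interventions compare one group with another. That requires a list of groups and a view about which differences between them are legitimate. The benchmark here is the best outcome that the same group could sustain with an unconstrained DM. A gap between a group's steady state and this benchmark is due to self-fulfilling beliefs alone. Theorem \ref{main} closes that gap for all groups at once.

The rule does not close other gaps. Groups with higher costs or less informative files may still do worse. If the score is biased, a group reaches the best steady state available under that score, and the bias remains. Correcting it calls for a further instrument, such as the permanently binding constraint in Zhu's analysis of label bias.

\subsection{Requirements and Limits}

The rule requires the DM to keep past models and to evaluate them on current files. This is where it relies on Zhu's observation that machine beliefs are verifiable. A human's earlier beliefs cannot be applied to today's applicant.

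The transition can be costly. With $b=2$, everyone is accepted at first. With geometric weights, $\delta\le\sigma$, and the fastest speed allowed by \eqref{speed}, total overrides are at most a constant times the expected lifetime $1/(1-\sigma)$. The constant depends only on $M$, but it is large, and I have not optimized it.

Like Zhu's, the model has no sampling error and no limit on the number accepted. When groups compete for positions or interact through wages, one group can gain from discrimination against another \citep{MN}. The results here do not cover that case.

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{mixed}]
Raising the incentive paths $(I_{g,t})$, with entries in $[0,1]$, raises all qualified fractions and scores. This enlarges each $S_t$ within $X^+$, which raises the implied incentives. Tarski's theorem gives a fixed point, which is an equilibrium.

Fix any equilibrium. Let $z_t:=\sup_x(f^*(x)-F_t(x))^+\le1$ and $U:=\sup_t\rho^tz_t$. A file in $S(\pi^*)\setminus S_t$ has $s\le f^*(x)<s+z_t$. Files in $S_t\setminus S(\pi^*)$ lie in $X^+$ and only add to incentives. So
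\[
\Inc_g(S(\pi^*))-I_{g,t}\le Mz_t .
\]
By Lemma \ref{influence}(a) and (b), $\pi_g^*-\pi_{g,n}\le4M\rho^n+4M^2\rho^{-n}U$. Since $f(x;\cdot)$ is monotone and $M$-Lipschitz, $f^*-f_n\le4M^2\rho^n+4M^3\rho^{-n}U$. Also $f^*-F_0\le-1$. Therefore
\begin{align*}
f^*-F_t&=(1-\kappa)^t(f^*-F_0)+\kappa\sum_{n<t}(1-\kappa)^{t-1-n}(f^*-f_n)\\
&\le(1-\kappa)^t\left(\frac{4M^2\kappa}{1-\kappa-\rho}-1\right)+\theta\rho^{-t}U .
\end{align*}
By \eqref{speed}, $1-\kappa-\rho>0$ and the bracket is negative. So $U\le\theta U$, and $U=0$. Thus $F_t\ge f^*$ and $S_t\supset S(\pi^*)$ at every date. Lemma \ref{influence}(c) gives $\liminf\pi_t\ge\pi^*$.

Let $\bar\pi$ be the componentwise upper limit of $\pi_t$. For every $x$,
\[
\limsup F_t(x)\le\limsup f_t(x)\le f(x;\bar\pi).
\]
So a file accepted infinitely often lies in $S(\bar\pi)\cap X^+$. By Fatou's lemma, $\limsup I_{g,t}\le\Inc_g(S(\bar\pi)\cap X^+)$. Lemma \ref{influence}(c) gives $\bar\pi\le\Psi(\bar\pi)$, so $\bar\pi\le\pi^*$.

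Hence $\pi_t\to\pi^*$, and both $f_t$ and $F_t$ converge pointwise to $f^*$. Recall that $f^*<s$ off $X^+$. So each file with $f^*(x)\ne s$ is overridden only finitely often. The remaining files have probability zero, and dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rail}]
Fix a group, and let $J:=[F_T^{-1}(s-\e),F_T^{-1}(s+\e)]$. For $t>T$, the DM's cutoff $a_t$ is the point of $J$ nearest to $A(\pi_t)$. It lies between $A(\pi_t)$ and $a_T$, so the path is in $K$. The map from conjectured to realized paths is continuous on $K$ in the product topology, by Lemma \ref{influence}(a). The Schauder--Tychonoff theorem gives an equilibrium.

The interval $J$ has length at most $2M\e$ and contains all points within $\e/M$ of $a_T$. Choose $\kappa$ so that \eqref{speed} holds and $4\theta<\e/(2M)$. Choose $T$ so that the equilibrium of Theorem \ref{main} is within $\e/(2M)$ of $a^*$ at date $T$. By Lemma \ref{unique}, $a^*$ is in the interior of $J$ in every equilibrium. For small $\e$, $J$ lies on one side of $\frac12$. In case (a), we can also ensure that $D<0$ on the part of $J$ above $a^*$.

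It suffices to show that $\pi_t\to\pi^*$. For then $A(\pi_t)\to a^*$, so $A(\pi_t)$ eventually lies in $J$ and the DM is unconstrained.

\emph{Case (a).} Let $\bar a:=\limsup a_t$, and suppose $\bar a>a^*$. Since $C$ is nonincreasing on $J$, Lemma \ref{influence}(c) gives $\liminf\pi_t\ge H(C(\bar a))$. Since $D(\bar a)<0$,
\[
\limsup A(\pi_t)\le A\big(H(C(\bar a))\big)<\bar a .
\]
But $a_t\le\max\{A(\pi_t),a^*\}$ for $t>T$, a contradiction. A symmetric argument, using $D>0$ below $a^*$, rules out $\liminf a_t<a^*$. So $a_t\to a^*$ and $\pi_t\to\pi^*$.

\emph{Case (b).} Let $y_t:=\pi_t-\pi^*$ and $z_t:=c_t-c^*$. For $t>T$,
\[
y_t=\sigma y_{t-1}+(1-\sigma)\big(H(c_t)-\pi^*\big),\qquad
\delta z_{t+1}=z_t-(1-\delta)(I_t-c^*).
\]
Since $C$ is nondecreasing on $J$, $y_t\ge0$ implies $I_t\le c^*$. Suppose $y_t\ge0$ and $z_t>0$. Then $\delta z_{t+1}\ge z_t$, which is impossible if $\delta=0$. If $\delta>0$, it gives $z_{t+1}\ge z_t/\delta$ and $y_{t+1}\ge0$. Repeating the step makes $z_t$ unbounded, which is also impossible.

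So $y_t\ge0$ implies $z_t\le0$, and hence $y_t\le\sigma y_{t-1}$. Symmetrically, $y_t\le0$ implies $y_t\ge\sigma y_{t-1}$. Thus $|y_t|\le\sigma|y_{t-1}|$, and $\pi_t\to\pi^*$.

There are finitely many groups, so one choice of $\e$, $\kappa$ and $T$ serves them all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Existence follows from the Schauder--Tychonoff theorem, as above. Fix an equilibrium, a group and $\e>0$. Let $d:=\inf_{a\le a^*-\e}D(a)>0$.

For large $k$, the speed $1/k$ satisfies \eqref{speed} and gives $4\theta\le\e$. Treat the play before round $k$ as a history. Let $\hat a$ be the equilibrium that would follow it if the round lasted forever. By Theorem \ref{main}, $\hat a_t<a^*$ at all dates. By \eqref{sums}, $\hat a_t\le a^*-\e$ at no more than $10Mk/d$ dates. By Lemma \ref{unique}, the actual cutoff is within $\e$ of $\hat a_t$ throughout the round.

So $|a_t-a^*|\le2\e$ at all but $10Mk/d$ of the round's $k^2$ dates. Through round $k$ there are $O(k^2)$ exceptional dates, while the rounds before it last on the order of $k^3$ dates. Cutoffs are bounded and $\e$ is arbitrary, so the time average of $|a_t-a^*|$ tends to zero. The same then holds for $|I_t-c^*|$ and for each fixed shift of that sequence. By \eqref{law},
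\[
|\pi_t-\pi^*|\le\sum_{j>t}\omega_j+M\sum_{j,i}\omega_j\beta_i|I_{t-j+i}-c^*| .
\]
Dominated convergence shows that the time average of $|\pi_t-\pi^*|$ tends to zero. Finally, the fraction of the group overridden at date $t$ is at most
\[
M^2|\Delta_t|\le M^3\big(|a_t-a^*|+|\pi_t-\pi^*|\big).\qedhere
\]
\end{proof}

\end{document}
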